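\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue,urlcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\plu}{\mathrm{plu}}
\newcommand{\fav}{\mathrm{top}}
\newcommand{\dd}{\;\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Two Parts Veto, One Part Handicap:\\ Eleven-sixths Distortion in Peer Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In peer selection, agents in a metric space rank one another and elect one of their own. The optimal deterministic distortion is $2$, and no randomized rule was known to beat it by a constant. We give a rule with expected distortion $11/6$. It mixes the Veto Lottery \cite{Ye26,Fra26} with a maximal lottery whose candidates are handicapped by the same veto process. On $\alpha$-decisive elections, the rule improves the bound $2+\alpha$ to $(11+5\alpha)/6$. We also raise the lower bound for peer selection from $3/2$ to $1+1/\sqrt3\approx1.577$, and show that the earlier lower bound $(3+\alpha)/2$ is not tight for any $\alpha$.
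\end{abstract}

\section{Introduction}

Many groups choose a leader from among their own members: a department picks a chair, a jury picks a foreperson, and a club picks a spokesperson. In such a \emph{peer selection} problem, every voter is also a candidate. A natural aim is to choose the member who best represents the rest. The same task arises in data analysis, when we want the most central point of a data set (its \emph{medoid}) but can only ask whether a point $v$ is closer to $a$ or to $b$.

The \emph{metric distortion} framework \cite{ABEPS18} makes this aim precise. Voters and candidates lie in an unknown metric space, and voters rank nearer candidates higher. A rule sees only the rankings. Its \emph{distortion} is the worst-case ratio between the expected average distance from the voters to its winner and that of the best candidate. Anshelevich and Postl \cite{AP17} refined the model by calling an election \emph{$\alpha$-decisive} if each voter's distance to her favorite is at most $\alpha$ times her distance to any other candidate. General elections correspond to $\alpha=1$. Peer selection sits at $\alpha=0$, since every agent is at distance zero from herself.

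For deterministic rules, Gkatzelis, Halpern, and Shah \cite{GHS20} showed that the optimal distortion is $2+\alpha$ when the number of candidates is unbounded. In peer selection, the obstacle is easy to see. Take two equal camps in which everyone prefers her own camp. One camp may sit at a single point while every other distance is $1$, and the rankings do not reveal which camp this is. A deterministic rule may therefore lose a factor approaching $2$, and a randomized rule a factor approaching $3/2$. For randomized rules, \cite{GHS20} left the optimal distortion between $(3+\alpha)/2$ and $2+\alpha$. The upper end is already achieved by Random Dictatorship \cite{AP17}, and the known savings over it vanish in large elections.

At $\alpha=1$, this gap has since almost closed. The lower bound rose to $2.1126$ \cite{CR22}. The upper bound fell to $2.753$ \cite{CRWW24}, and then to $5/2$ when Ye \cite{Ye26} and Frank \cite{Fra26} independently mixed a maximal lottery with the time average of the Simultaneous Plurality Veto scores of Kizilkaya and Kempe \cite{KK23}. Stable lotteries brought it down further, to about $2.136$ \cite{Sha26} and to $2.1248$ \cite{CFHRWY26}. However, all of these numbers exceed $2$, so they say nothing new when $\alpha\le0.12$. To our knowledge, it has remained open whether randomization helps by any constant in peer selection, that is, whether any rule has a better limiting guarantee than electing a uniformly random agent.

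In this paper, we show that it does. We give a polynomial-time rule with distortion exactly $11/6$ in peer selection. The rule does not need to know $\alpha$, and has distortion at most $(11+5\alpha)/6$ on $\alpha$-decisive elections. This is below $2+\alpha$ for every $\alpha$, and below every previous bound for $\alpha<0.349$. The starting point is the time-averaged veto of \cite{Ye26,Fra26}, although mixing it with a maximal lottery is provably not enough here. We show that their key inequality has room for an extra term, and we use that term to handicap the candidates in the game that defines a maximal lottery. We also prove that no rule has distortion below $1+1/\sqrt3$ in peer selection, or below $1+\frac{7}{13}(1+\alpha)$ on $\alpha$-decisive elections. Thus, for every $\alpha$, the optimal distortion lies strictly between the two bounds of \cite{GHS20}. We do not determine its exact value.

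\subsection{Closest Work}

The Veto Lottery, its quadratic bound, and the plan of mixing it with an equilibrium lottery are due to \cite{Ye26,Fra26}. Penalizing candidates in the maximal lottery game also has a precedent. Seddighin and Seddighin \cite{SS26} penalize a candidate by her distance from having the matching certificate of \cite{GHS20}, in order to get just below distortion $3$ with two candidates. Our Lemma~\ref{lem:cut}(a) is a time-weighted relative of their cut inequality, and their repair lemma likewise finds a candidate of small penalty inside a given set. The new ingredient here is a penalty that the Veto Lottery pays for in full (Lemma~\ref{lem:veto}). Cembrano and Shahkarami \cite{CS25} study distortion in peer selection for committees on the line, whereas we select one winner in an arbitrary metric.

\section{Preliminaries}

An election has finitely many voters, of equal weight and total mass $1$, and a finite candidate set $C$. Voter $v$ has a strict ranking $\succ_v$ of $C$, with first choice $\fav(v)$. For $J\subseteq C$, let $\plu(J)$ be the share of voters whose first choice is in $J$. For $j\notin I$, let $s_{I\succ j}$ be the share who rank all of $I$ above $j$. We write $s_{a\succ j}$ when $I=\{a\}$, and set $s_{a\succ a}=1/2$. A \emph{lottery} is a distribution on $C$, and functions of candidates extend to lotteries by taking expectations.

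\paragraph{Metric Distortion.} Distances are given by a metric $d$ on voters and candidates, where distinct individuals may share a location. It is \emph{consistent} if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. It is \emph{$\alpha$-decisive}, for $\alpha\in[0,1]$, if
\[
d(v,\fav(v))\le\alpha\, d(v,c)\qquad\text{for every voter $v$ and every }c\ne\fav(v).
\]
In \emph{peer selection}, the voters and the candidates are the same agents and each ranks herself first, so the metric is $0$-decisive. The social cost of $c$ is $SC(c)=\mathbb{E}_v\,d(v,c)$. The distortion of a rule on a class of elections is the supremum of $SC(D)/\min_c SC(c)$, over profiles and consistent metrics in the class, where $D$ is the lottery that the rule outputs.

\paragraph{Level Sets.} Fix a consistent $\alpha$-decisive metric and an optimal candidate $o$. For $t\ge0$ and nonempty $I\subseteq C$, put
\[
I_t=\{c: d(o,c)\le t\},\qquad p(t)=\mathbb{P}_v\big[(1+\alpha)\,d(v,o)>t\big],\qquad \ell(D,I)=\sum_{j\notin I}s_{I\succ j}D(j).
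\]
The following is the level-set method of \cite{CR22,CRWW24}, together with the one consequence of decisiveness that we need. We include its short proof.

\begin{proposition}\label{prop:levels}
We have $\plu(C\setminus I_t)\le p(t)$ for all $t\ge 0$. Moreover, for every lottery $D$,
\[
\int_0^\infty p(t)\dd t=(1+\alpha)\,SC(o),\qquad SC(D)-SC(o)\le\int_0^\infty\ell(D,I_t)\dd t.
\]
\end{proposition}

\begin{proof}
If $\fav(v)\ne o$, then $d(o,\fav(v))\le d(o,v)+d(v,\fav(v))\le(1+\alpha)\,d(v,o)$. This gives the first claim, and the second is the tail formula for an expectation. For the third, fix $v$ and $c$. If $b=c$ or $c\succ_v b$, then $d(v,c)\le d(v,b)\le d(v,o)+d(o,b)$. So $d(v,c)-d(v,o)$ is at most the minimum of $d(o,b)$ over such $b$. This minimum exceeds $t$ exactly when $v$ ranks all of $I_t$ strictly above $c$. Integrate over $t$, and average over $v$ and $c\sim D$.
\end{proof}

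\paragraph{The Veto Lottery.} Simultaneous Plurality Veto \cite{KK23} runs over time $\tau\in[0,1]$. Candidate $i$ starts with score $z_i(0)=\plu(\{i\})$, and is \emph{active} as long as her score is positive. Each voter \emph{targets} her lowest-ranked active candidate, and a candidate's score drains at a rate equal to the share of voters targeting her. For $J\subseteq C$, write $z_J(\tau)$ for the total score of $J$ and $\delta_J(\tau)$ for the share of voters with a target in $J$. Scores are piecewise linear, $z_J'=-\delta_J$, and $z_C(\tau)=1-\tau$. Consequently,
\begin{equation}\label{eq:integrals}
\int_0^1\delta_J(\tau)\dd\tau=\plu(J),\qquad 2\int_0^1\delta_J(\tau)z_J(\tau)\dd\tau=\plu(J)^2.
\end{equation}
The active set only shrinks, so we can fix a \emph{survivor} $w$ who is active at every $\tau<1$. The \emph{Veto Lottery} \cite{Ye26,Fra26} is $D_V(i)=2\int_0^1z_i(\tau)\dd\tau$. Its key property, which we will strengthen, is that $\ell(D_V,I)\le\plu(C\setminus I)^2$.

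\paragraph{Maximal Lotteries.} A lottery $D_{\mathrm{ML}}$ is \emph{maximal} \cite{Kre65,Fis84} if $s_{a\succ D_{\mathrm{ML}}}\le1/2$ for all $a\in C$. If some candidate beats every rival by a strict majority, the only maximal lottery is the point mass on her.

\section{In Search of a Better Partner for the Veto Lottery}\label{sec:search}

By Proposition~\ref{prop:levels}, to beat $2+\alpha$ we need $\ell(D,I_t)$ to be a constant factor smaller than $p(t)$, on average over $t$. The Veto Lottery gives $p(t)^2$, so it needs help only when $p(t)$ is near $1$. A maximal lottery gives $1/2$ there, and looks like the right partner. But it does not benefit from decisiveness: its winner can be twice as far from $o$ as almost every voter is. The next example shows that this defeats the whole family of mixtures considered in \cite{Ye26}.

\begin{proposition}\label{prop:plain}
Suppose a rule mixes a maximal lottery with an average of the normalized scores $z(\tau)/(1-\tau)$ over times $\tau\in[0,1)$, where all weights may depend on the profile. Then its distortion in peer selection is at least $2$.
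\end{proposition}

\begin{proof}
Let $k\ge3$. The $n=2k^2+3k+2$ agents are $o$, $M$, $k^2+2k$ supporters, $k^2$ opponents, and $k$ outliers. Join $o$ to all supporters and opponents, join $M$ to all supporters, and use shortest paths with unit edges. Put each outlier at distance $2$ from everyone else. Agents rank by distance. Supporters break ties in favor of $M$, and outliers rank $o$ last.

Against any rival, $M$ gets at least $k^2+2k>n/2$ votes, so the maximal lottery elects $M$. The outliers exhaust the score $1/n$ of $o$ by time $1/k$, so $z_o(\tau)/(1-\tau)\le2/n$ for all $\tau<1$. Hence the rule elects $o$ with probability at most $2/n$. However, $SC(o)=1+O(1/k)$, while every other agent has cost $2-O(1/k)$. In particular, $M$ is at distance $1$ from the supporters and $3$ from the opponents.
\end{proof}

The veto process does notice what is wrong with $M$. Almost from the start, nearly half of the voters rank $M$ below everyone who is still active. This suggests charging each candidate for the voters whose vetoes have moved past her, and letting the maximal lottery take these charges into account.

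The danger is that the optimal candidate may be charged as well. But a voter whose veto has moved past $o$ prefers every remaining candidate to $o$, and so she loses nothing when the winner is drawn from the remaining scores. Whatever the charge on $o$ costs one lottery, the other should gain. The next section makes this exchange exact.

\section{Veto Lottery $+$ Handicapped Lottery $=$ Distortion $11/6$}

Let $h_\tau(c)$ be the share of voters who rank $c$ strictly below every candidate active at time $\tau$. It is zero while $c$ is active. The \textbf{handicap} of $c$ is the time average
\[
h(c)=2\int_0^1(1-\tau)\,h_\tau(c)\dd\tau.
\]
In particular, $h(w)=0$. Consider the zero-sum game in which playing $a$ against $c$ earns
\[
s_{a\succ c}-\tfrac12-2h(a)+2h(c).
\]
This payoff is skew-symmetric, so the game has value $0$. A \textbf{handicapped lottery} $D_H$ is any optimal strategy. Writing $H=h(D_H)$, this means that
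\begin{equation}\label{eq:game}
s_{a\succ D_H}-2h(a)\le\tfrac12-2H\qquad\text{for every }a\in C.
\end{equation}
Both sides have the same expectation over $a\sim D_H$, so equality holds on the support of $D_H$.

Our rule is
\[
D^*=\tfrac23D_V+\tfrac13D_H.
\]
The veto process has at most $|C|$ linear phases, and \eqref{eq:game} is a linear program, so $D^*$ can be computed in polynomial time.

\begin{theorem}\label{thm:ub}
For every $\alpha\in[0,1]$, the distortion of $D^*$ on $\alpha$-decisive elections is at most $(11+5\alpha)/6$. In particular, its distortion in peer selection is at most $11/6$.
\end{theorem}

Two lemmas, both purely about rankings, do most of the work. The first adds a handicap to the quadratic bound of \cite{Ye26,Fra26} at no cost.

\begin{lemma}\label{lem:veto}
Let $I\subseteq C$ be nonempty and $J=C\setminus I$. There is a candidate $a\in I$ such that
\[
\ell(D_V,I)+h(a)\le\plu(J)^2.
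\]
\end{lemma}

\begin{proof}
Let $\tau_I\in[0,1]$ be the first time at which $I$ has no active member. Choose $a\in I$ who is active at all times before $\tau_I$, or any $a\in I$ if $\tau_I=0$. We claim that for every $\tau<1$,
\begin{equation}\label{eq:pointwise}
\sum_{j\in J}s_{I\succ j}\,z_j(\tau)+(1-\tau)\,h_\tau(a)\le\delta_J(\tau)\,z_J(\tau).
\end{equation}

Suppose $\tau<\tau_I$, so that $h_\tau(a)=0$. Here we argue as in \cite{Ye26}. If $j\in J$ is active, then a voter who ranks all of $I$ above $j$ has her target in $J$. Hence $s_{I\succ j}\le\delta_J(\tau)$ for all active $j\in J$, and \eqref{eq:pointwise} follows.

Now suppose $\tau\ge\tau_I$. All active candidates lie in $J$, so $\delta_J(\tau)=1$ and $z_J(\tau)=1-\tau$. A voter counted by $h_\tau(a)$ prefers each active $j$ to $a\in I$, so she is not counted by $s_{I\succ j}$. Hence $s_{I\succ j}\le1-h_\tau(a)$ for all active $j$, and the left side of \eqref{eq:pointwise} is at most $1-\tau$, as required.

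Multiply \eqref{eq:pointwise} by $2$ and integrate. The left side becomes $\ell(D_V,I)+h(a)$, and the right side becomes $\plu(J)^2$ by \eqref{eq:integrals}.
\end{proof}

The second lemma says that if $I$ holds most of the first-place votes, then few voters can rank all of $I$ above a candidate with a small handicap.

\begin{lemma}\label{lem:cut}
Let $I\subseteq C$ be nonempty, let $J=C\setminus I$, and let $c\in J$. Then:
\begin{enumerate}[label=(\alph*)]
\item $s_{I\succ c}\le2\,\plu(J)+h(c)$;
\item if $D_H(c)>0$, then $3s_{I\succ c}\le1+5\,\plu(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a voter who ranks all of $I$ above $c$. If her target at time $\tau$ is in $I$, then she ranks every active candidate above $c$. Otherwise her target is in $J$. Therefore
\begin{equation}\label{eq:cut}
s_{I\succ c}\le\delta_J(\tau)+h_\tau(c)\qquad\text{for all }\tau<1.
\end{equation}
Integrate against the probability density $2(1-\tau)$, which is at most $2$, and use \eqref{eq:integrals}. This proves (a).

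For (b), let $\beta$ be the share of voters who strictly prefer $c$ to the survivor $w$, so $\beta=0$ if $c=w$. Since $w$ is always active, $h_\tau(c)\le1-\beta$. Integrating \eqref{eq:cut} uniformly over time gives
\begin{equation}\label{eq:beta1}
s_{I\succ c}\le\plu(J)+1-\beta.
\end{equation}
Next, \eqref{eq:game} holds for $w$ and is tight for $c$. As $h(w)=0$, we get $2h(c)\le s_{c\succ D_H}-s_{w\succ D_H}$. A voter contributes at most $1$ to this difference, and contributes a positive amount only if she strictly prefers $c$ to $w$. So $2h(c)\le\beta$, and (a) gives
\begin{equation}\label{eq:beta2}
2s_{I\succ c}\le4\,\plu(J)+\beta.
\end{equation}
Adding \eqref{eq:beta1} and \eqref{eq:beta2} proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Fix a consistent $\alpha$-decisive metric with optimal candidate $o$. The function $p$ is nonincreasing, right-continuous, and eventually zero, so we can define
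\[
T=\min\{t\ge0: p(t)<1/4\}.
\]

We first show that $D_H$ is supported on $I_{3T}$. Suppose $d(o,c)>3T$. More than $3/4$ of the voters have $d(v,o)\le T$. For each such voter and each $b\in I_T$, we have $d(v,b)\le2T<d(v,c)$. Hence $s_{I_T\succ c}>3/4$. On the other hand, $\plu(C\setminus I_T)\le p(T)<1/4$, so $D_H(c)>0$ would force $s_{I_T\succ c}<3/4$ by Lemma~\ref{lem:cut}(b). Thus $D_H(c)=0$.

Now let $F(t)=3\,\ell(D^*,I_t)=2\,\ell(D_V,I_t)+\ell(D_H,I_t)$. Recall that $\plu(C\setminus I_t)\le p(t)$, so Lemma~\ref{lem:veto} always gives $\ell(D_V,I_t)\le p(t)^2$. We bound $F$ on three ranges.

\begin{enumerate}[label=(\arabic*)]
\item \emph{$0\le t<T$.} Take $a\in I_t$ from Lemma~\ref{lem:veto}. Since $s_{I_t\succ j}\le s_{a\succ j}$ for $j\notin I_t$, inequality \eqref{eq:game} yields
\[
\ell(D_H,I_t)\le s_{a\succ D_H}\le\tfrac12+2h(a)-2H.
\]
Also, $2\,\ell(D_V,I_t)\le2p(t)^2-2h(a)$. The handicap of $a$ cancels, and we obtain
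\[
F(t)\le2p(t)^2+\tfrac12-2H\le\tfrac52\,p(t)-2H.
\]
The last step is $(4p(t)-1)(p(t)-1)\le0$, which holds because $1/4\le p(t)\le1$.

\item \emph{$T\le t<3T$.} Averaging Lemma~\ref{lem:cut}(a) gives $\ell(D_H,I_t)\le2p(t)+H$. Since $p(t)<1/4$,
\[
F(t)\le2p(t)^2+2p(t)+H\le\tfrac52\,p(t)+H.
\]

\item \emph{$t\ge3T$.} Here $\ell(D_H,I_t)=0$, so $F(t)\le2p(t)^2\le\frac52\,p(t)$.
\end{enumerate}

The first range saves $2H$ over a length of $T$, and the second spends $H$ over a length of $2T$. These cancel, so Proposition~\ref{prop:levels} gives
\[
SC(D^*)-SC(o)\le\frac13\int_0^\infty F(t)\dd t\le\frac56\int_0^\infty p(t)\dd t=\frac56\,(1+\alpha)\,SC(o).\qedhere
\]
\end{proof}

\section{No Rule Can Reach $3/2$}

Having moved the upper bound, we ask whether the two-camp example of the introduction is the worst case. It is not. Like earlier lower bounds \cite{GKM17,CR22}, ours use one highly symmetric profile and many metrics consistent with it. Peer selection adds a difficulty: the candidates among whom we hide the optimum submit rankings too, and their rankings must not give it away.

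\begin{theorem}\label{thm:lb}
Every randomized rule has distortion at least $1+1/\sqrt3$ in peer selection. Moreover, the distortion of $D^*$ in peer selection is exactly $11/6$.
\end{theorem}

\begin{proof}
Fix $q\in[0,1)$ and a large integer $k$, and let $m=\lceil(1-q)k\rceil$. For $i,c\in\mathbb{Z}_k$, let $\xi(i,c)\in\{0,\dots,k-1\}$ be the residue of $c-i$. The profile is as follows.
\begin{enumerate}[label=(\arabic*)]
\item There are $k$ \emph{centers}, indexed by $\mathbb{Z}_k$, and a \emph{crowd} consisting of groups $G_i$, $i\in\mathbb{Z}_k$, with $k$ agents each.
\item An agent in $G_i$ ranks herself first, then the centers $c$ with $\xi(i,c)<m$, then the rest of the crowd, and then the remaining centers. She orders centers by increasing $\xi(i,c)$.
\item Center $c$ ranks herself first, then the groups $G_i$ with $\xi(i,c)<m$, then the other centers, and then the remaining groups. She orders groups by increasing $\xi(i,c)$.
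\end{enumerate}
All unspecified comparisons are fixed arbitrarily.

For each center $o$ we define distances $d_o$. Any two centers are at distance $2$, and so are any two crowd agents. For $v\in G_i$ and a center $c$, write $X=\xi(i,c)$ and $Y=\xi(i,o)$, and set
\[
d_o(v,c)=\begin{cases}1&\text{if }X\le Y<m,\\ 3&\text{if }Y<m\le X,\\ 4&\text{if }m\le Y<X,\\ 2&\text{otherwise.}\end{cases}
\]

We check consistency first. For a crowd agent, $Y$ is fixed. As $X$ increases, her distances run in order through $1,2,3$ if $Y<m$, and through $2,4$ if $Y\ge m$ (some values may be skipped). For a center $c$, let $e=\xi(c,o)$, so that $Y\equiv X+e\pmod k$. Her distance to $G_i$ is
\[
\begin{array}{ll}
1\quad\text{if }X<m-e, & 2\quad\text{if }m-e\le X<\max\{m,k-e\},\\[2pt]
3\quad\text{if }\max\{m,k-e\}\le X<m+k-e,\qquad & 4\quad\text{if }X\ge m+k-e.
\end{array}
\]
For both kinds of agent, the distance is nondecreasing in $X$, at most $2$ when $X<m$, and at least $2$ when $X\ge m$. Hence $d_o$ is consistent with every ranking.

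Next, every triangle has two vertices of the same kind, and so has a side of length $2$. The triangle inequality can therefore fail only if some agent has both a distance $1$ and a distance $4$. We have seen that no crowd agent does. A center has a distance $1$ only if $e<m$, and a distance $4$ only if $e>m$. So $d_o$ is a metric.

We now compute social costs, up to additive errors of $O(1/k)$, which absorb the contribution of the centers as voters. Under $d_o$, the center $o$ has cost $1+q$ and each crowd agent has cost $2$. Fix a center $c$, and choose $i$ and $o$ independently and uniformly. Then $X$ and $Y$ are independent and uniform, so the cost of $c$, averaged over $o$, is
\[
2-\frac{(1-q)^2}{2}+q(1-q)+2\cdot\frac{q^2}{2}=\frac32+2q-\frac{q^2}{2}.
\]
For $q=2-\sqrt3$ this equals $2$. Every lottery then has average cost $2$, and so has cost at least $2$ under some $d_o$. Letting $k\to\infty$, the distortion of any rule is at least $2/(1+q)=1+1/\sqrt3$.

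For the second claim, take $q=0$. Since $D_V(i)\le2\,\plu(\{i\})$, the Veto Lottery gives the centers total probability $O(1/k)$, so its cost is $2$. Every lottery, including $D_H$, has average cost at least $3/2$, while $o$ has cost $1$. The distortion of $D^*$ is thus at least $\frac23\cdot2+\frac13\cdot\frac32=\frac{11}{6}$, matching Theorem~\ref{thm:ub}.
\end{proof}

A different construction improves on $(3+\alpha)/2=1+\frac12(1+\alpha)$ for every $\alpha$. At $\alpha=1$, the bound of \cite{CR22} is stronger.

\begin{theorem}\label{thm:lbalpha}
For every $\alpha\in[0,1]$, every randomized rule has distortion at least $1+\frac{7}{13}(1+\alpha)$ on $\alpha$-decisive elections.
\end{theorem}

\begin{proof}
Write $\kappa=1+\alpha$. There are $5k$ voters: two camps of size $2k$, and $k$ loners. The candidates are a distinct favorite $c_v$ for each voter $v$, and $k$ centers. Voter $v$ ranks $c_v$ first, then the other favorites of her camp (if she has one), then the centers, and then everyone else. Each cyclic order of the centers is used by five voters. We use two kinds of shortest-path metrics. In both, the edges $vc_v$ of length $\alpha$ form a matching, and all other edges have length at least $1$.

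For a \emph{camp metric}, merge the voters and favorites of one camp into a single vertex $o$. Join $o$ to each remaining candidate by an edge of length $\kappa$. Join each remaining voter $v$ to $c_v$ with length $\alpha$, and to $o$ and all other candidates with length $1$. Each of these edges is a shortest path, so the metric is consistent and $\alpha$-decisive. The merged favorites have cost $3/5$, and every other candidate has cost $3/5+2\kappa/5-O(1/k)$.

For a \emph{center metric}, fix a center $o$. Join each voter $v$ to $c_v$ with length $\alpha$, to $o$ and all other candidates she ranks above $o$ with length $1$, and to all candidates she ranks below $o$ with length $2+\alpha$. The edges of length $\alpha$ and $1$ are clearly shortest paths. A path that shortens an edge $vc$ of length $2+\alpha$ has at least three edges, of which at most one has length $1$ or more. It must therefore be $v,c_v,u,c_u$, with $c=c_u$ and $c_v\succ_u o$. But then $u$ and $v$ share a camp and $c\succ_v o$, a contradiction. So this metric is also consistent and $\alpha$-decisive, and $SC(o)=1$.

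Up to $O(1/k)$, the expected value of $SC(c)/SC(o)$ is as follows.
\[
\begin{array}{l|ccc}
 & \text{camp favorite} & \text{center} & \text{loner's favorite}\\ \hline
\text{uniformly random camp metric} & 1+\kappa/3 & 1+2\kappa/3 & 1+2\kappa/3\\
\text{uniformly random center metric} & 1+3\kappa/5 & 1+\kappa/2 & 1+\kappa
\end{array}
\]
Give the two rows weights $3/13$ and $10/13$. Every column then averages to at least $1+7\kappa/13$. Hence every lottery has ratio at least $1+7\kappa/13-O(1/k)$ under one of the metrics.
\end{proof}

\section{Discussion}

In \cite{Ye26,Fra26}, the Veto Lottery and the maximal lottery are computed separately, and they complement each other level by level. In our rule, the veto process also sets up the game, and the analysis moves savings from low levels to higher ones. Proposition~\ref{prop:plain} shows that reweighting the two original lotteries cannot replace this step. Lemma~\ref{lem:veto} holds in every election, so it may be useful elsewhere when one wants to keep an equilibrium lottery away from polarizing candidates.

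One might have expected peer selection to be the general problem with the excess over $1$ cut in half. This is what happens for deterministic rules, where $3$ becomes $2$. Theorem~\ref{thm:lb} rules it out for randomized rules: halving the excess in the bound $2.1248$ of \cite{CFHRWY26} would give $1.5624$, which is less than $1+1/\sqrt3$.

The optimal distortion of peer selection now lies between $1.577$ and $1.834$, and finding it remains open. Our upper bound uses only that each voter is close to her favorite. It never uses that two agents who rank each other are reporting on the same distance, and this symmetry seems the most promising source of further improvement.

\end{document}
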